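\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nn}[1]{\|#1\|_{*}}

\begin{document}

\begin{center}
\Large\bf Ultra high order cumulants and stability of the spectral gap\\ under non-summable interactions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\begin{center}
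\begin{minipage}{0.85\textwidth}
Abstract: A system of $n$ independent quantum sites, each with a spectral gap $\gamma$, is known to remain gapped under a perturbation whose couplings at each site have a small absolute sum. This condition fails for mean-field spin glasses and for three-dimensional dipolar magnets. We show that for two-body couplings between operators that are odd under an on-site parity, only the operator norm of the coupling matrix $J$ matters: the ground state is unique and the gap is at least $\gamma-C\|J\|$, with $C$ independent of $n$. The result holds for spins and for fermions. It assumes no geometry, randomness, commutativity of the couplings or positivity of a path integral. It follows from a bound of the form $n\,r!\,(C\|J\|/\gamma)^r$ for the $r$-th cumulant of the interaction, valid for all $r$ and $n$, and from the corresponding zero-free region for the partition function. As applications, the quantum Sherrington--Kirkpatrick model, its $XY$ variants and the dipolar Ising magnet are uniformly gapped in a strong transverse field, and the Kondo lattice is uniformly gapped for any hopping matrix of small norm.
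\end{minipage}
\end{center}

\vspace{3ex}
\section{Introduction}

The stability of a spectral gap under extensive perturbations is a basic question in the theory of quantum phases. For perturbations of independent sites it has been studied since the work of Kirkwood and Thomas \cite{KT}; see \cite{BKU,DFF,Y,BDL} for general results. Later work treats topologically ordered states \cite{BHM}, free fermions \cite{DS,H}, long-range interactions \cite{LL} and Hamiltonians on expander graphs \cite{DKLOR,YL}. These results measure a perturbation by adding up the norms of the terms that act on a given site. For a two-body interaction with couplings $J_{ij}$, they require at least that
\begin{equation}\label{eq:l1}
\max_i\sum_j\|J_{ij}\|
\end{equation}
be small compared with the gap.

Several standard models lie outside this framework. In the quantum Sherrington--Kirkpatrick (SK) model, \eqref{eq:l1} is of order $\sqrt n$. In the dipolar Ising magnet in three dimensions, which describes the compound $\mathrm{LiHoF}_4$ \cite{BRA}, it diverges logarithmically. In both cases the operator norm $\|J\|$ stays bounded because of cancellations, and a gapped paramagnetic phase is expected in a strong transverse field. This leads to the following problem: \emph{does a gap survive an interaction that is small only in operator norm?}

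In this work we give an affirmative answer for two-body couplings of parity-odd operators. For fermions this class contains all hopping and pairing terms between distinct sites. For qubits in a field along $Z$ it contains all couplings of the types $XX$, $XY$ and $YY$. Without the parity assumption the answer is negative. We also prove that the Rayleigh--Schr\"odinger series of the ground state energy has a radius of convergence independent of $n$.

The closest earlier results are of two kinds. For classical spins, Bauerschmidt and Bodineau \cite{BB} and Eldan, Koehler and Zeitouni \cite{EKZ} derived functional inequalities from a condition on the spectrum of $J$. Their arguments use a positive Gibbs measure, which is not available for fermions or for general non-commuting couplings. For mean-field disordered models there are results that average over the disorder. For the quantum SK model, the free energy at high temperature is treated in \cite{LRRS} and replica symmetry breaking at small field in \cite{LMRW}. Zero-free regions for classical spin glasses are obtained in \cite{BHLLR}. We do not know of an earlier stability theorem for the gap of an interacting quantum system in which \eqref{eq:l1} is replaced by $\|J\|$.

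Our cumulant bound is in the spirit of Bao and Munoz George \cite{BM}, who estimated cumulants of arbitrary order for traces of polynomials in Wigner and deterministic matrices. They cut each even non-Gaussian cumulant block into pairs. A general diagram then becomes a gluing of Gaussian diagrams, in which the deterministic matrices form cycles. By a theorem of Mingo and Speicher \cite{MS}, such a diagram is controlled by operator norms, with no absolute values taken of the entries. We apply a similar reduction to the imaginary-time correlations of a quantum site, with $J$ as the deterministic matrix.

\subsection{Preliminaries}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. Fix integers $d\ge2$ and $q\ge1$, and a sign $\sigma$, equal to $1$ for spins and $-1$ for fermions. Each site $i\in[n]=\{1,\dots,n\}$ carries a Hilbert space $\cH_i$ of dimension at most $d$, an on-site Hamiltonian $h_i$, a parity $P_i$ and coupling operators $O_i^1,\dots,O_i^q$.

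\begin{definition}
On $\cH_1\otimes\cdots\otimes\cH_n$ we set
\begin{equation}\label{eq:H}
H=H_0+V,\qquad H_0=\sum_i h_i,\qquad V=\frac12\sum_{i,j\in[n]}\sum_{a,b\in[q]}J_{ij}^{ab}\,O_i^aO_j^b .
\end{equation}
When $\sigma=-1$, the symbol $O_i^a$ in the tensor product stands for $P_1\cdots P_{i-1}O_i^a$, so that coupling operators at different sites anticommute. We regard $J$ as an $nq\times nq$ matrix with $q\times q$ blocks $J_{ij}$. The partition function is $\cZ_\beta=\Tr e^{-\beta H}$.
\end{definition}

We use the following conditions, in which $\gamma>0$.
\begin{itemize}
\item[$(\mathbf C_1)$] Each $\cH_i$ has an orthonormal basis $|0\rangle,|1\rangle,\dots$ with $h_i|\alpha\rangle=E_{i,\alpha}|\alpha\rangle$ and $P_i|\alpha\rangle=p_{i,\alpha}|\alpha\rangle$, where $p_{i,\alpha}=\pm1$. Moreover $E_{i,0}=0$, $p_{i,0}=1$, and $\re E_{i,\alpha}\ge\gamma$ for $\alpha\ge1$.
\item[$(\mathbf C_2)$] The $O_i^a$ are Hermitian, $\|O_i^a\|\le1$ and $P_iO_i^aP_i=-O_i^a$. The complex matrix $J$ satisfies $J^\top=\sigma J$ and $J_{ii}=0$.
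\item[$(\mathbf C_3)$] The energies $E_{i,\alpha}$ are real and $J$ is Hermitian.
\end{itemize}
Under all three conditions $H$ is Hermitian. We then denote its eigenvalues, with multiplicity, by $\lambda_0\le\lambda_1\le\cdots$. No upper bound on $\|h_i\|$ is assumed.

The cumulants of the interaction are
\[
\kappa_r(\beta)=\frac{d^r}{dz^r}\Big|_{z=0}\log\Tr e^{-\beta(H_0+zV)},\qquad r\ge1 .
\]
By the Dyson series, they are the cumulants associated with the time-ordered moments of $-\int_0^\beta e^{tH_0}Ve^{-tH_0}dt$ in the Gibbs state of $H_0$. Throughout the paper,
\begin{equation}\label{eq:const}
\tau_0=\log(40000\,d),\qquad c=\frac{10^{-16}}{d^4q^{3/2}\tau_0},\qquad C=\frac1c .
\end{equation}
We make no attempt to optimize these constants.

\subsection{Main results}

The first theorem concerns the partition function and the cumulants. Its first part does not require $H$ to be Hermitian.

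\begin{theorem}\label{thm:cum}
Suppose that $\mathbf C_1$ and $\mathbf C_2$ hold.

(i) (Zero-free region) If $\|J\|\le c\gamma$ and $\beta\gamma\ge2\tau_0$, then $\cZ_\beta\ne0$ and
\[
|\log\cZ_\beta|\le n\beta\gamma .
\]
Here the logarithm is the continuous branch, on the convex set of allowed parameters $(E,J)$, which is real when $\mathbf C_3$ holds.

(ii) (Cumulants of all orders) If $\mathbf C_3$ also holds, then for all $\beta>0$ and $r\ge1$,
\[
|\kappa_r(\beta)|\le n(1+\beta\gamma)\,r!\,\Big(\frac{C\|J\|}{\gamma}\Big)^r .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Stability of the gap]\label{thm:gap}
Suppose that $\mathbf C_1$--$\mathbf C_3$ hold and $C\|J\|<\gamma$. Then $H$ has a unique ground state, and
\[
\lambda_1-\lambda_0\ \ge\ \gamma-C\|J\| .
\]
\end{theorem}

\begin{remark}
By the Schur test, $\|J\|$ is at most \eqref{eq:l1}, and it can be smaller by a factor of order $\sqrt n$. The linear loss in Theorem \ref{thm:gap} is optimal up to the value of $C$. Indeed, two qubits with $h_i=\gamma|1\rangle\langle1|$ and $V=\frac t2(X_1X_2+Y_1Y_2)$ have gap $\gamma-t=\gamma-2\|J\|$ for $0\le t\le\gamma$.
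\end{remark}

\begin{remark}
The parity assumption cannot be dropped. Take qubits $0,1,\dots,n$ with $h_i=\gamma|1\rangle\langle1|$. Let $O_0=|1\rangle\langle1|$ and $O_j=|0\rangle\langle0|$ for $j\ge1$, and let the only nonzero couplings be $J_{0j}=J_{j0}=-\gamma/n$. Then $\|J\|=\gamma/\sqrt n$, but $|00\cdots0\rangle$ and $|10\cdots0\rangle$ are both ground states.
\end{remark}

\begin{corollary}[Ground state energy]\label{cor:energy}
Suppose that $\mathbf C_1$--$\mathbf C_3$ hold. The Rayleigh--Schr\"odinger coefficients $e_r$ of the ground state energy of $H_0+zV$ satisfy
\[
|e_r|\le n\gamma\,(C\|J\|/\gamma)^r,
\]
and $\lambda_0=\sum_{r\ge1}e_r$ whenever $C\|J\|<\gamma$. If $C\|J\|\le\gamma/2$ and $d,q$ are fixed, then for $0<\eta<1/2$ one can compute $\lambda_0$ deterministically to within $\eta\gamma$ using $n^{O(\log(n/\eta))}$ arithmetic operations.
\end{corollary}

Corollary \ref{cor:energy} is an analogue for non-summable couplings of the result of \cite{BDL}, where the degree is bounded and the running time is polynomial. The applications to spin glasses, dipolar magnets and the Kondo lattice are given in Section \ref{sec:examples}.

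\subsection{Proof strategy}

We divide imaginary time into intervals of length comparable to $1/\gamma$, as in \cite{BKU,DFF}. Each pair consisting of a site and an interval becomes a vertex. The partition function is then a limit of Wick contractions $\langle\prod_vT_v\rangle_K$, where $T_v$ is a polynomial attached to the vertex $v$ and $K$ contains $J$. The parity assumption makes each $T_v$ even.

Next we cut the terms of $T_v$ into pairs, a step that resembles the reduction in \cite{BM}. The contraction becomes a derivative of a Gaussian determinant, whose logarithm is a sum of cycles $\Tr(\Xi K)^k$. Such cycles also serve as the vertices of the loop vertex expansion of Rivasseau \cite{R}.

The term-by-term estimates of \cite{BM} give, in the Wigner case, a power of $r!$ greater than one. This suffices for a central limit theorem, but it gives no positive radius of convergence. We therefore glue the cycles at one vertex at a time, and use the Schwarz--Pick lemma to show that a bound on ratios of partial contractions is preserved with no loss. The scheme resembles the barrier argument of \cite{MSS}.

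A second difficulty comes from non-commutativity. A time-ordered correlation is discontinuous where two times coincide, and separating all its variables costs a divergent logarithm. We keep the quadratic terms intact and build the higher terms from the linear and quadratic ones by repeatedly halving the time interval. This is the mechanism of the extension theorem of Lyons for rough paths \cite{L}.

Finally, we add a complex chemical potential to the excited states. Theorem \ref{thm:cum} gives a zero-free half-plane, and the Phragm\'en--Lindel\"of principle turns it into a gap. The passage from a zero-free half-plane to a mass gap goes back to \cite{PL,GRS}.

\subsection{Organization}

Section \ref{sec:pair} proves the estimate for Wick contractions. Section \ref{sec:exp} writes the partition function in that form. Section \ref{sec:time} bounds the vertex polynomials, and Section \ref{sec:cum} proves Theorem \ref{thm:cum}. Section \ref{sec:gap} proves Theorem \ref{thm:gap} and Corollary \ref{cor:energy} and contains the applications.

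\section{Pairings and Gaussian cycles}\label{sec:pair}

\subsection{Wick contractions}

Let $y=(y_a)$ be finitely many variables with $y_ay_b=\sigma y_by_a$. We call a complex matrix $Q$ \emph{admissible} if $Q^\top=\sigma Q$. For admissible $K$, define a linear functional $\langle\cdot\rangle_K$ on polynomials as follows. It equals $1$ on the constant $1$ and vanishes on monomials of odd degree. Its value on $y_{a_1}\cdots y_{a_{2m}}$ is the hafnian ($\sigma=1$) or the Pfaffian ($\sigma=-1$) of $(K_{a_ka_l})_{k,l\le2m}$.

We use two standard facts. First, the functional factorizes over groups of variables that are not coupled by $K$. Second, as formal power series in an admissible matrix $\Xi$,
\begin{equation}\label{eq:wick}
\big\langle e^{\frac12y^\top\Xi y}\big\rangle_K
=\exp\Big(\frac\sigma2\sum_{k\ge1}\frac{\Tr(\Xi K)^k}{k}\Big)=\det(I-\Xi K)^{-\sigma/2}.
\end{equation}

\begin{definition}
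An \emph{atom} is a linear form $u^\top y$ with $\|u\|_2\le1$, or a quadratic form $y^\top Qy$ with $Q$ admissible and $\|Q\|_{\HS}\le1$. For a homogeneous polynomial $p$ of degree $k$, let $\nn p$ be the infimum of $\sum_j|c_j|$ over all finite representations $p=\sum_jc_j\pi_j$, where each $\pi_j$ is a product of atoms of total degree $k$. We write $T^{[k]}$ for the degree $k$ part of a polynomial $T$. The \emph{weight} of an even polynomial is
\[
w(T)=\sum_{m\ge1}m!\,25^m\,\nn{T^{[2m]}}.
\]
\end{definition}

The norm $\nn\cdot$ is submultiplicative. For any matrix $B$ we have $y^\top By=y^\top Qy$ with $Q=\frac12(B+\sigma B^\top)$, so $\nn{y^\top By}\le\|B\|_{\HS}$. In particular, the product of two linear atoms is a quadratic atom. Since quadratic atoms are central, any product of atoms of degree $2m$ is a product of $m$ quadratic atoms. This is the step in which an even block is cut into pairs.

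\subsection{A single vertex}

Let $\mathbb B$ be the set of admissible matrices $\Xi$ with $\|\Xi\|_{\HS}<1/2$.

\begin{lemma}\label{lem:vertex}
Let $T$ be an even polynomial with $T(0)=1$ and $w(T)\le1/4$. There is a linear functional $\Lambda$, given by a finite combination of derivatives at $\Xi=0$, with the following properties.

(a) $\Lambda\big(e^{\frac12y^\top\Xi y}\big)=T(y)$.

(b) If $g$ and $\varphi$ are holomorphic on $\mathbb B$, with $g(0)=1$, $|g-1|\le1/2$ and $|\varphi|\le1$, then
\[
|\Lambda(g)-1|\le\tfrac18,\qquad|\Lambda(g\varphi)|\le|\Lambda(g)| .
\]
\end{lemma}

\begin{proof}
Since $8e<25$, we can write
\[
T^{[2m]}=\sum_jc_{m,j}\prod_{l=1}^my^\top Q_{m,j,l}\,y
\]
with quadratic atoms and $\sum_{m,j}m!(8e)^m|c_{m,j}|\le1/4$. Put $\Lambda(f)=f(0)+\Lambda'(f)$, where
\[
\Lambda'(f)=\sum_{m\ge1}\sum_j2^mc_{m,j}\,\partial_{t_1}\cdots\partial_{t_m}f\Big(\sum_lt_lQ_{m,j,l}\Big)\Big|_{t=0}.
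\]
Then (a) holds and $\Lambda'(1)=0$. Cauchy's estimate on the polydisc $|t_l|<1/(4m)$, together with $m^m\le e^mm!$, gives
\begin{equation}\label{eq:cauchy}
|\Lambda'(f)|\le\frac14\sup_{\|\Xi\|_{\HS}\le1/4}|f(\Xi)| .
\end{equation}
Hence $|\Lambda(g)-1|=|\Lambda'(g-1)|\le1/8$.

Let $a=\varphi(0)$. If $|a|=1$, then $\varphi$ is constant and there is nothing more to prove. Otherwise, apply the Schwarz--Pick lemma on complex lines through the origin. For $\|\Xi\|_{\HS}\le1/4$ it gives $\varphi(\Xi)=(a+\omega)/(1+\bar a\omega)$ with $|\omega|\le1/2$, so
\[
|\varphi(\Xi)-a|=\frac{|\omega|(1-|a|^2)}{|1+\bar a\omega|}\le2(1-|a|).
\]
We have $\Lambda(g\varphi)=a\Lambda(g)+\Lambda'(g(\varphi-a))$. By \eqref{eq:cauchy}, the last term has modulus at most $\frac14\cdot\frac32\cdot2(1-|a|)$. Since $\frac34<\frac78\le|\Lambda(g)|$, we obtain $|\Lambda(g\varphi)|\le|\Lambda(g)|$.
\end{proof}

\subsection{Gluing the cycles}

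Let the variables be divided into groups $y_v$, indexed by a finite set $\cV$ of vertices. We write $K_{uv}$ for the corresponding blocks of $K$.

\begin{proposition}\label{prop:glue}
Let $K$ be admissible, and suppose that for all $v\in\cV$,
\begin{equation}\label{eq:K}
\|K\|\le1,\qquad K_{vv}=0,\qquad\sum_u\|K_{vu}\|^2\le1 .
\end{equation}
Let $T_v$ be even polynomials in $y_v$ with $T_v(0)=1$ and $w(T_v)\le1/4$. For $S\subset\cV$ put $W_S=\langle\prod_{v\in S}T_v\rangle_K$. Then $W_S\neq0$, and
\[
\Big|\frac{W_{S\cup\{u\}}}{W_S}-1\Big|\le\frac18\qquad\text{for all }u\notin S .
\]
\end{proposition}

\begin{proof}
Let $\Xi=\bigoplus_v\Xi_v$, where $\Xi_v$ lies in the ball $\mathbb B$ of the vertex $v$. Then $\|\Xi K\|<1/2$, so \eqref{eq:wick} defines a holomorphic function $\Phi(\Xi)$. Let $\Lambda_v$ be the functional of Lemma \ref{lem:vertex} for $T_v$, acting on $\Xi_v$. Set $\Phi_S=(\prod_{v\in S}\Lambda_v)\Phi$, which is a holomorphic function of $(\Xi_v)_{v\notin S}$. By \eqref{eq:wick} and Lemma \ref{lem:vertex}(a), $W_S=\Phi_S(0)$.

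A superscript $(v)$ will mean that $\Xi_v$ is set to zero. We prove by induction on $|S|$ that, at every point of the product of balls,
\begin{equation}\label{eq:ind}
\Phi_S\ne0\qquad\text{and}\qquad\Big|\frac{\Phi_S}{\Phi_S^{(v)}}-1\Big|\le\frac12\quad\text{for all }v\notin S .
\end{equation}

Let $S=\emptyset$, and let $\Pi_v$ be the coordinate projection onto the group $v$. We have
\[
\det(I-\Xi K)=\det(I-\Xi^{(v)}K)\det(I-\Xi_vG_v),\qquad G_v=\Pi_vK(I-\Xi^{(v)}K)^{-1}\Pi_v .
\]
Since $K_{vv}=0$, we can write $G_v=\Pi_vK\Xi^{(v)}\cdot K(I-\Xi^{(v)}K)^{-1}\Pi_v$. The second factor has operator norm at most $2$. For the first one, \eqref{eq:K} gives
\[
\|\Pi_vK\Xi^{(v)}\|_{\HS}^2=\sum_{u\ne v}\|K_{vu}\Xi_u\|_{\HS}^2\le\frac14 .
\]
Thus $\|G_v\|_{\HS}\le1$, and $\Xi_vG_v$ has trace norm at most $1/2$. Consequently
\[
\frac{\Phi}{\Phi^{(v)}}=\exp\Big(\frac\sigma2\sum_{k\ge1}\frac{\Tr(\Xi_vG_v)^k}k\Big),
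\]
and the exponent has modulus at most $\frac12\log2$. As $\sqrt2-1<1/2$, this proves \eqref{eq:ind} for $S=\emptyset$.

Assume \eqref{eq:ind} for $S$. Let $u\notin S$ and $S'=S\cup\{u\}$, and fix all variables except $\Xi_u$. The function $g=\Phi_S/\Phi_S^{(u)}$ satisfies the assumptions of Lemma \ref{lem:vertex}(b). Hence
\begin{equation}\label{eq:ratio}
\Phi_{S'}=\Phi_S^{(u)}\Lambda_u(g),\qquad|\Lambda_u(g)-1|\le\tfrac18 ,
\end{equation}
and in particular $\Phi_{S'}\ne0$. For $v\notin S'$, let $\varphi=2(\Phi_S/\Phi_S^{(v)}-1)$. By the induction hypothesis, $|\varphi|\le1$. The function $g^{(v)}$ also satisfies the assumptions of Lemma \ref{lem:vertex}(b), and it differs from $\Phi_S^{(v)}$ by a factor independent of $\Xi_u$. Therefore
\[
2\Big(\frac{\Phi_{S'}}{\Phi_{S'}^{(v)}}-1\Big)=\frac{\Lambda_u(\Phi_S^{(v)}\varphi)}{\Lambda_u(\Phi_S^{(v)})}=\frac{\Lambda_u(g^{(v)}\varphi)}{\Lambda_u(g^{(v)})}
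\]
has modulus at most $1$. This completes the induction. The proposition is \eqref{eq:ratio} at $\Xi=0$.
\end{proof}

\section{Expansion of the partition function}\label{sec:exp}

In Sections \ref{sec:exp}--\ref{sec:cum} we assume $\mathbf C_1$ and $\mathbf C_2$. After replacing $(H,\beta)$ by $(H/\gamma,\beta\gamma)$, we may take $\gamma=1$. We assume $\|J\|\le c$ and set
\[
\mu=2\sqrt q\,c,\qquad\beta=L\tau,\qquad\tau=M\delta,
\]
where $L$ is a positive integer and $M$ is a power of $2$. Thus time is divided into $L$ intervals, and each interval into $M$ slices.

\subsection{Decoupling the sites}

Put $\tilde O_i^a=O_i^a$ if $\sigma=1$ and $\tilde O_i^a=P_iO_i^a$ if $\sigma=-1$, regarded as matrices on $\cH_i$. For variables $y=(y_{s,a})_{s\in[M],a\in[q]}$, define the matrix with polynomial entries
\begin{equation}\label{eq:R}
R_i(y)=\prod_{s=1}^M\Big[e^{-\delta h_i}\Big(I+\sqrt{\mu\delta}\sum_ay_{s,a}\tilde O_i^a\Big)\Big].
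\end{equation}
This is an ordinary matrix product, ordered by $s$. Take one copy $y_{(i,k)}$ of the variables for each vertex $(i,k)\in\cV=[n]\times[L]$. Let $K^J$ couple $y_{(i,k),s,a}$ to $y_{(j,k),s,b}$ with the value $-\sigma J_{ij}^{ab}/\mu$, and let all its other entries be zero.

\begin{lemma}\label{lem:trotter}
As $M\to\infty$ with $n$, $L$ and $\tau$ fixed,
\[
\cZ_\beta^{M}:=\Big\langle\prod_{i=1}^n\Tr\big(R_i(y_{(i,1)})\cdots R_i(y_{(i,L)})\big)\Big\rangle_{K^J}\longrightarrow\cZ_\beta .
\]
\end{lemma}

\begin{proof}
Label the slices consecutively by $t\in[LM]$. We work with sums of terms $pA$, where $p$ is a polynomial and $A$ is an operator on $\bigotimes_i\cH_i$. The variables commute with operators that are even under $P_1\cdots P_n$, and satisfy $yA=\sigma Ay$ for odd $A$. We set $\langle pA\rangle=\langle p\rangle_{K^J}A$ and $\Tr(pA)=p\Tr A$. Let
\[
A_{i,t}=e^{-\delta h_i}\Big(I+\sqrt{\mu\delta}\sum_ay_{i,t,a}O_i^a\Big).
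\]
We have $y_{i,t,a}O_i^a\,y_{j,t,b}O_j^b=\sigma\,y_{i,t,a}y_{j,t,b}\,O_i^aO_j^b$. Hence
\[
\Big\langle\prod_iA_{i,t}\Big\rangle=I-\delta H_0-\delta\sum_{i<j}\sum_{a,b}J_{ij}^{ab}O_i^aO_j^b+O(\delta^2)=I-\delta H+O(\delta^2),
\]
and the left side does not depend on $t$. Different slices are not coupled by $K^J$, and only terms of even degree in each slice contribute. Therefore
\[
\Big\langle\Tr\prod_t\prod_iA_{i,t}\Big\rangle=\Tr\big(I-\delta H+O(\delta^2)\big)^{LM}\longrightarrow\cZ_\beta .
\]

It remains to identify the left side. For $i\ne j$, the elements $A_{i,t}$ and $A_{j,t'}$ commute, so the product can be ordered by sites. A term with an odd number of coupling operators at some site $i$ has zero trace, as one sees by conjugating with $P_i$. In the remaining terms, the contribution of each site is an even polynomial times an operator on $\cH_i$ alone. The trace thus factorizes over the sites.

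For $\sigma=1$, the factor at site $i$ is the trace in the statement. For $\sigma=-1$, the signs produced by moving the variables to the left across the $O_i^a$ equal the signs produced in \eqref{eq:R} by moving the matrices $P_i$ to the left. An even number of these matrices multiply to $I$, so the same conclusion holds.
\end{proof}

\subsection{Decoupling the time intervals}

Suppose that $L\ge2$. We encode the matrix indices in Lemma \ref{lem:trotter} by further variables. Each vertex $v=(i,k)$ receives incoming variables $z_v=(z_{\alpha,1},z_{\alpha,2})_{\alpha\ge1}$ and a second copy $z_v'$ of outgoing variables. Define
\[
m_0=1,\qquad m_\alpha(z)=\begin{cases}\sqrt2\,z_{\alpha,1}&\text{if }p_{i,\alpha}=-1,\\[2pt]2\,z_{\alpha,1}z_{\alpha,2}&\text{if }p_{i,\alpha}=1\text{ and }\alpha\ge1 .\end{cases}
\]
Let $m_\alpha^*$ be $m_\alpha$ with its variables in reverse order. The vertex polynomial is
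\begin{equation}\label{eq:T}
T_v=\sum_{\alpha,\alpha'}m_\alpha(z_v)\,R_i(y_v)_{\alpha\alpha'}\,m^*_{\alpha'}(z'_v).
\end{equation}
We extend $K^J$ to an admissible matrix $K$ as follows. For $k<L$, each outgoing variable $z'$ at $(i,k)$ is coupled to the corresponding incoming variable $z$ at $(i,k+1)$ by $\langle z'z\rangle_K=1/2$. Each outgoing variable at $(i,L)$ is coupled to the corresponding incoming variable at $(i,1)$ by $\langle z'z\rangle_K=\sigma/2$. There are no other new couplings.

\begin{lemma}\label{lem:links}
The polynomials $T_v$ are even, $T_v(0)=1$, the matrix $K$ satisfies \eqref{eq:K}, and
\[
\cZ_\beta^M=\Big\langle\prod_{v\in\cV}T_v\Big\rangle_K .
\]
\end{lemma}

\begin{proof}
We have $P_iR_i(y)P_i=R_i(-y)$ and $m_\alpha(-z)=p_{i,\alpha}m_\alpha(z)$, so $T_v$ is even. Its constant term is $e^{-\tau E_{i,0}}=1$.

Clearly $K_{vv}=0$. The matrix $K$ is the direct sum of $K^J$, of norm $\|J\|/\mu\le1/2$, and of a matrix of norm $1/2$ on the new variables. Moreover
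\[
\sum_j\|J_{ij}\|^2\le\sum_j\|J_{ij}\|_{\HS}^2\le q\|J\|^2 .
\]
Each vertex has at most two neighbours in time, so $\sum_u\|K_{vu}\|^2\le\frac14+\frac14+\frac14$.

For the last assertion, fix $i$ and multiply $T_{(i,1)},\dots,T_{(i,L)}$ in this order. For $k<L$, the adjacent monomials satisfy
\[
\big\langle m^*_{\alpha'}(z'_{(i,k)})\,m_\alpha(z_{(i,k+1)})\big\rangle_K=\mathbf 1_{\alpha=\alpha'} .
\]
When $\alpha=\alpha'$ their product is even, so it can be extracted without a sign. Now move the leftmost monomial $m_\alpha(z_{(i,1)})$ to the right end. Since the whole product is even, this gives the sign $\sigma^{\deg m_\alpha}$. The coupling $\sigma/2$ gives the same sign once more. What remains is the trace in Lemma \ref{lem:trotter}.
\end{proof}

\section{Upper bounds for time-ordered products}\label{sec:time}

We now bound the weights of the vertex polynomials, uniformly in $M$. Fix a site, drop its index, and put
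\[
b_k=\max_\alpha\sum_{\alpha'}\nn{R^{[k]}_{\alpha\alpha'}},\qquad x=d\sqrt{q\mu\tau}.
\]

\begin{lemma}\label{lem:time}
For every $k\ge1$ and every power of two $M$, we have $b_k\le(12x)^kk^{-k/2}$.
\end{lemma}

\begin{proof}
Keep $\delta$ fixed. Let $b_{k,p}$ and $x_p=d\sqrt{q\mu\delta2^p}$ be the above quantities for a product of $2^p$ slices, and let
\[
f_p(u)=\sum_{k\ge0}b_{k,p}\,(u/x_p)^k,\qquad u\ge0 .
\]

We first bound the three lowest coefficients. The matrices $e^{-th}$, $t\ge0$, and $\tilde O^a$ are contractions. Hence $b_{0,p}\le1$, and each coefficient of degree $k$ in an entry of the product has modulus at most $(\mu\delta)^{k/2}$. There are $q2^p$ variables. The linear part of an entry thus has norm at most $\sqrt{q2^p\mu\delta}$. Its quadratic part is $y^\top By$ with $\|B\|_{\HS}\le q2^p\mu\delta$. Summing over a row gives
\begin{equation}\label{eq:low}
b_{1,p}\le x_p,\qquad b_{2,p}\le x_p^2 .
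\end{equation}

A product of $2^p$ slices consists of two products of $2^{p-1}$ slices. By submultiplicativity, $b_{k,p}\le\sum_jb_{j,p-1}b_{k-j,p-1}$. Since $x_p=\sqrt2\,x_{p-1}$, this says that
\begin{equation}\label{eq:double}
f_p(\sqrt2\,u)\le f_{p-1}(u)^2
\end{equation}
coefficient by coefficient.

Let $g_p$ be the part of $f_p$ of degree at least $3$. We claim that $g_p(u)\le4u^3$ for $u\le1/10$. This holds for $p=0$, since $g_0=0$. If it holds for $p-1$, then \eqref{eq:low} and \eqref{eq:double} give, for $u\le1/10$,
\begin{align*}
g_p(\sqrt2\,u)&\le2u^3+u^4+2(1+u+u^2)\,g_{p-1}(u)+g_{p-1}(u)^2\\
&\le(10+9u+8u^2+16u^3)\,u^3\le11u^3\le4(\sqrt2\,u)^3 .
\end{align*}
This proves the claim. In particular, $f_p(u)\le1.114\le e^{1/8}$ for $u\le1/10$.

Next we show that
\begin{equation}\label{eq:gauss}
f_p(u)\le e^{25u^2}\qquad\text{whenever }u^2\ge1/200 .
\end{equation}
For $u\le1/10$ this follows from the preceding bound. For $u>1/10$ and $p=0$, we have $f_0(u)\le1+u\le e^{10u^2}$. For $u>1/10$ and $p\ge1$, induction and \eqref{eq:double} give $f_p(u)\le f_{p-1}(u/\sqrt2)^2\le e^{25u^2}$.

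Taking $u^2=k/50$ in \eqref{eq:gauss} yields $b_{k,p}\le x_p^k(50e/k)^{k/2}$. Since $50e<144$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:weight}
Suppose that $\tau\le2\tau_0$.

(a) If $\tau\ge\tau_0$, the polynomials \eqref{eq:T} satisfy $w(T_v)\le1/4$.

(b) If the energies are real, then $T_i=\Tr R_i(y)/\Tr e^{-\tau h_i}$ is even, $T_i(0)=1$ and $w(T_i)\le1/4$.
\end{corollary}

\begin{proof}
By \eqref{eq:const}, $x^2\le4d^2q^{3/2}c\,\tau_0$, that is, $x\le2\cdot10^{-8}/d$.

(a) Each $m_\alpha$ has degree at most $2$ and norm at most $2$. The non-constant terms of $T_v$ that do not contain $y$ are $e^{-\tau E_{i,\alpha}}m_\alpha m_\alpha^*$ with $\alpha\ge1$. Their total weight is at most
\[
d\cdot2!\cdot25^2\cdot4e^{-\tau_0}=\tfrac18 .
\]
A term of degree $k\ge1$ in $y$ has total degree $2m\le k+4$. Then $m\le3k$, so $m!\,25^m\le(3k)^{k/2+2}\,5^{k+4}$. The norms of these terms add up to at most $4db_k$. By Lemma \ref{lem:time}, the total weight of all terms containing $y$ is at most
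\begin{equation}\label{eq:ysum}
\sum_{k\ge1}4d\,(3k)^{k/2+2}\,5^{k+4}\,(12x)^kk^{-k/2}\le22500\,d\sum_{k\ge1}k^2(104x)^k\le5\cdot10^6\,dx\le\tfrac18 .
\end{equation}
Here we used $\sum_kk^2t^k\le2t$ for $0\le t\le1/8$.

(b) The diagonal entries of $R_i$ are even, and $\Tr e^{-\tau h_i}\ge1$. Thus $\nn{T_i^{[k]}}\le db_k$, and \eqref{eq:ysum} bounds $w(T_i)$.
\end{proof}

\section{Upper bounds for the cumulants}\label{sec:cum}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
As before, we take $\gamma=1$.

(i) Let $L=\lfloor\beta/\tau_0\rfloor\ge2$, so that $\tau=\beta/L\in[\tau_0,2\tau_0]$. By Lemma \ref{lem:links} and Corollary \ref{cor:weight}(a), Proposition \ref{prop:glue} applies for every $M$ and all parameters in the convex set
\[
\mathcal D=\{(E,J):\ \re E_{i,\alpha}\ge1\text{ for }\alpha\ge1,\ \ J^\top=\sigma J,\ \ J_{ii}=0,\ \ \|J\|\le c\}.
\]
Add the vertices one at a time in a fixed order. This writes $\cZ_\beta^M$ as a product of $nL$ ratios. Each ratio is holomorphic in $(E,J)$ and lies within $1/8$ of $1$. The sum $f_M$ of their principal logarithms is therefore holomorphic in the interior of $\mathcal D$, and
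\[
e^{f_M}=\cZ^M_\beta,\qquad|f_M|\le nL/7 .
\]
By Montel's theorem and Lemma \ref{lem:trotter}, a subsequence converges in the interior of $\mathcal D$ to a holomorphic function $f$ with $e^f=\cZ_\beta$ and $|f|\le nL/7$. By continuity, $|\cZ_\beta|\ge e^{-nL/7}$ on all of $\mathcal D$.

The difference $f-\log\cZ_\beta$ is a purely imaginary constant. Evaluating it at an interior point that satisfies $\mathbf C_3$ shows that its modulus is at most $nL/7$. Hence $|\log\cZ_\beta|\le2nL/7\le n\beta$ on $\mathcal D$.

(ii) We may assume $J\neq0$. Replace $J$ by $zJ$, with $|z|<c/\|J\|$. If $\beta\ge2\tau_0$, the bound follows from (i) and Cauchy's estimate.

If $\beta<2\tau_0$, take $L=1$ and $\tau=\beta$. With the polynomials $T_i$ of Corollary \ref{cor:weight}(b), we have
\[
\cZ_\beta^M/\Tr e^{-\beta H_0}=\Big\langle\prod_iT_i\Big\rangle_{K^J},
\]
and $K^J$ satisfies \eqref{eq:K}. The argument of (i) gives a holomorphic logarithm of $\cZ_\beta/\Tr e^{-\beta H_0}$, as a function of $z$, with modulus at most $n/7$. Cauchy's estimate completes the proof.
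\end{proof}

\section{The spectral gap and applications}\label{sec:gap}

\subsection{From the zero-free region to the gap}

We need the following standard consequence of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{lem:PL}
Let $F$ be continuous on $\re\zeta\ge0$ and holomorphic in the interior, with $|F|\le A$. Let $\beta>0$, and suppose that $F(t)=O(e^{-\beta t})$ as $t\to+\infty$ along the real axis. Then $|F(\zeta)|\le Ae^{-\beta\re\zeta}$.
\end{lemma}

\begin{proof}
The function $G(\zeta)=e^{\beta\zeta}F(\zeta)$ has exponential type. It is bounded by $A$ on the imaginary axis and is bounded on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, $G$ is bounded in the half-plane. The maximum principle for bounded functions then gives $|G|\le A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The case $J=0$ is trivial. Otherwise put
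\[
\gamma'=C\|J\|,\qquad\theta=\gamma-\gamma'>0,\qquad N=\sum_i\big(I-|0\rangle\langle0|_i\big),
\]
and consider $H(\zeta)=H+(\zeta-\theta)N$ for $\re\zeta\ge0$. This Hamiltonian has the form \eqref{eq:H}, and its excited on-site energies have real part at least $\gamma'$. Since $\|J\|=c\gamma'$, Theorem \ref{thm:cum}(i) applies with $\gamma'$ in place of $\gamma$. For $\beta\ge2\tau_0/\gamma'$, the function
\[
F(\zeta)=\log\Tr e^{-2\beta H(\zeta)}-2\log\Tr e^{-\beta H(\zeta)}
\]
is therefore continuous on the closed half-plane, holomorphic in the interior, and bounded by $4n\beta\gamma'$.

For real $t\ge0$, let $\lambda_k(t)$ be the eigenvalues of $H(t)$ in increasing order. Let $\rho_k$ be the corresponding Gibbs weights at inverse temperature $\beta$. Then $F(t)=\log\sum_k\rho_k^2$, and $\rho_0^2\le\sum_k\rho_k^2\le\rho_0$. Hence
\begin{equation}\label{eq:purity}
\log\sum_ke^{-\beta(\lambda_k(t)-\lambda_0(t))}\ \le\ -F(t)\ \le\ 2\log\sum_ke^{-\beta(\lambda_k(t)-\lambda_0(t))} .
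\end{equation}
The operator $N$ has a simple eigenvalue $0$, and its other eigenvalues are at least $1$. By Weyl's inequality,
\[
\lambda_1(t)-\lambda_0(t)\ge t-2\|H-\theta N\| .
\]
The upper bound in \eqref{eq:purity} thus gives $F(t)=O(e^{-\beta t})$ as $t\to\infty$. The implied constant depends on $n$, $H$ and $\beta$, but it does not enter the conclusion of Lemma \ref{lem:PL}.

We apply that lemma at $\zeta=\theta$, where $H(\theta)=H$. The lower bound in \eqref{eq:purity} gives
\[
\log\big(1+e^{-\beta(\lambda_1-\lambda_0)}\big)\le4n\beta\gamma'\,e^{-\beta\theta}.
\]
Letting $\beta\to\infty$ with $n$ fixed, we obtain $\lambda_1-\lambda_0\ge\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
Assume $J\ne0$. By Theorem \ref{thm:cum}(i), for large $\beta$ the functions
\[
z\mapsto-\beta^{-1}\log\Tr e^{-\beta(H_0+zV)}
\]
are holomorphic and bounded by $n\gamma$ on the disc $|z|<c\gamma/\|J\|$. For real $z$ they converge, as $\beta\to\infty$, to the ground state energy of $H_0+zV$. By Vitali's theorem, this energy extends holomorphically to the disc with the same bound. Cauchy's estimate gives the bound on $e_r$, and the series converges to $\lambda_0$ at $z=1$ when $C\|J\|<\gamma$.

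If $C\|J\|\le\gamma/2$, truncation at order $\ell=\lceil\log_2(n/\eta)\rceil$ has error at most $n\gamma2^{-\ell}\le\eta\gamma$. Let $\psi_0=|0\cdots0\rangle$, and let $S$ be the inverse of $H_0$ on $\psi_0^\perp$, extended by $S\psi_0=0$. The coefficients are given by the usual recursion
\[
e_r=\langle\psi_0,V\psi_{r-1}\rangle,\qquad\psi_r=-S\Big(V\psi_{r-1}-\sum_{s=1}^{r-1}e_s\psi_{r-s}\Big).
\]
The vector $\psi_r$ is supported on basis states with at most $2r$ excited sites. The first $\ell$ steps therefore take $(nd)^{O(\ell)}$ operations.
\end{proof}

\subsection{Applications}\label{sec:examples}

In the first two examples the sites are qubits with Pauli matrices $X_i,Y_i,Z_i$. We take $h_i=\Gamma(I-Z_i)$ and $P_i=Z_i$, so that $\gamma=2\Gamma$. The coupling operators are $X_i$ and $Y_i$, and $C$ is the constant \eqref{eq:const} for $d=q=2$.

\begin{example}[Quantum spin glasses]
Let $g_{ij},g'_{ij}$, $i<j$, be independent standard Gaussian variables, let $a\in[-1,1]$, and set
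\[
H=\Gamma\sum_i(I-Z_i)+\frac1{\sqrt n}\sum_{i<j}\big(g_{ij}X_iX_j+a\,g'_{ij}Y_iY_j\big).
\]
By the convergence of the norm of a Wigner matrix \cite{BY}, $\|J\|\to2$ almost surely. For $\Gamma>C$, Theorem \ref{thm:gap} shows that almost surely the ground state is unique for large $n$, and the gap $\Delta_n$ satisfies
\[
\liminf_{n\to\infty}\Delta_n\ge2(\Gamma-C).
\]

For $a=0$, which is the quantum SK model, this excludes spin glass order in the ground state. Write $\langle\cdot\rangle_0$ for the ground state expectation, and let $A=\sum_iv_iX_i$ with $v$ real. Since $H$ commutes with $\prod_iZ_i$, we have $\langle A\rangle_0=0$. Hence
\[
\Delta_n\langle A^2\rangle_0\le\tfrac12\big\langle[A,[H,A]]\big\rangle_0=2\Gamma\sum_iv_i^2\langle Z_i\rangle_0\le2\Gamma\|v\|_2^2 .
\]
The matrix $(\langle X_iX_j\rangle_0)$ is thus positive semidefinite, with trace $n$ and norm at most $2\Gamma/\Delta_n$. The spin glass order parameter satisfies
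\[
\frac1{n^2}\sum_{i,j}\langle X_iX_j\rangle_0^2\le\frac{2\Gamma}{n\Delta_n}\longrightarrow0 .
\]
\end{example}

\begin{example}[Dipolar magnets]
Let $\xi_1,\dots,\xi_n\in\mathbb R^3$ be any points with mutual distances at least $1$, and set
\[
H=\Gamma\sum_i(I-Z_i)+\sum_{i<j}D(\xi_i-\xi_j)X_iX_j,\qquad D(\xi)=\frac{|\xi|^2-3(\xi\cdot\mathbf e_3)^2}{|\xi|^5}.
\]
We bound $\|J\|$ by Onsager's smearing argument \cite{O}. Away from the origin, $D$ is harmonic and agrees with the distribution $-\partial_3^2|\xi|^{-1}$. Convolution with this distribution is an operator $\mathsf D$ on $L^2(\mathbb R^3)$ with Fourier multiplier $4\pi k_3^2/|k|^2\in[0,4\pi]$.

For real $v$, let $f$ equal $6v_i/\pi$ on the ball of radius $1/2$ about $\xi_i$, and zero elsewhere. Then $\|f\|_2^2=6\|v\|_2^2/\pi$. By the mean value property,
\[
\sum_{i\ne j}D(\xi_i-\xi_j)v_iv_j+s\|v\|_2^2=\langle f,\mathsf Df\rangle\in\big[0,24\|v\|_2^2\big],
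\]
where $s\in[0,24]$ is the self-energy of one ball. Thus $\|J\|\le24$. For $\Gamma>12C$ the gap is at least $2\Gamma-24C$, for every sample shape and every dilution of the magnetic sites.
\end{example}

\begin{example}[Kondo lattice]
Let each site carry a spin-$\frac12$ electron orbital, with annihilation operators $c_{i\uparrow},c_{i\downarrow}$ and spin $\mathbf s_i$, and a localized spin-$\frac12$ moment $\mathbf S_i$. For $U>0$ and any Hermitian matrix $t$ with zero diagonal, set
\[
H=U\sum_i\big(\mathbf s_i\cdot\mathbf S_i+\tfrac34\big)+\sum_{i,j}\sum_{\nu\in\{\uparrow,\downarrow\}}t_{ij}\,c_{i\nu}^\dagger c_{j\nu}.
\]
The on-site ground state is the singlet, and $\gamma=3U/4$. We take $P_i$ to be the fermion parity, with its sign chosen so that the singlet is even, and $O_i^a$ to be the four Majorana operators at site $i$. Then $\sigma=-1$, $d=8$, $q=4$ and $\|J\|\le\|t\|$. With the corresponding constant $C$, the ground state is unique whenever $C\|t\|<3U/4$, and the gap is at least $3U/4-C\|t\|$. The hopping matrix may be complex, disordered or fully connected.
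\end{example}

\begin{thebibliography}{99}

\bibitem{BY} Z. D. Bai and Y. Q. Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, \emph{Ann. Probab.} 16 (1988).

\bibitem{BM} Z. Bao and D. Munoz George, Ultra high order cumulants and quantitative CLT for polynomials in random matrices, arXiv:2411.11341.

\bibitem{BB} R. Bauerschmidt and T. Bodineau, A very simple proof of the LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019).

\bibitem{BHLLR} F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, On zeros and algorithms for disordered systems: mean-field spin glasses, arXiv:2507.15616.

\bibitem{BRA} D. Bitko, T. F. Rosenbaum and G. Aeppli, Quantum critical behavior for a model magnet, \emph{Phys. Rev. Lett.} 77 (1996).

\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, \emph{Comm. Math. Phys.} 181 (1996).

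\bibitem{BDL} S. Bravyi, D. DiVincenzo and D. Loss, Polynomial-time algorithm for simulation of weakly interacting quantum spin systems, \emph{Comm. Math. Phys.} 284 (2008).

\bibitem{BHM} S. Bravyi, M. B. Hastings and S. Michalakis, Topological quantum order: stability under local perturbations, \emph{J. Math. Phys.} 51 (2010).

\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems I, \emph{J. Stat. Phys.} 84 (1996).

\bibitem{DKLOR} W. De Roeck, V. Khemani, Y. Li, N. O'Dea and T. Rakovszky, LDPC stabilizer codes as gapped quantum phases: stability under graph-local perturbations, \emph{PRX Quantum} 6 (2025).

\bibitem{DS} W. De Roeck and M. Salmhofer, Persistence of exponential decay and spectral gaps for interacting fermions, \emph{Comm. Math. Phys.} 365 (2019).

\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, \emph{Probab. Theory Related Fields} 182 (2022).

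\bibitem{GRS} F. Guerra, L. Rosen and B. Simon, Correlation inequalities and the mass gap in $P(\phi)_2$ III, \emph{Comm. Math. Phys.} 41 (1975).

\bibitem{H} M. B. Hastings, The stability of free Fermi Hamiltonians, \emph{J. Math. Phys.} 60 (2019).

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Expansions and phase transitions for the ground state of quantum Ising lattice systems, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem{LL} M. F. Lapa and M. Levin, Stability of ground state degeneracy to long-range interactions, \emph{J. Stat. Mech.} (2023).

\bibitem{LMRW} H. Leschke, C. Manai, R. Ruder and S. Warzel, Existence of replica-symmetry breaking in quantum glasses, \emph{Phys. Rev. Lett.} 127 (2021).

\bibitem{LRRS} H. Leschke, S. Rothlauf, R. Ruder and W. Spitzer, The free energy of a quantum Sherrington--Kirkpatrick spin-glass model for weak disorder, \emph{J. Stat. Phys.} 182 (2021).

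\bibitem{L} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem, \emph{Ann. of Math.} 182 (2015).

\bibitem{MS} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012).

\bibitem{O} L. Onsager, Electrostatic interaction of molecules, \emph{J. Phys. Chem.} 43 (1939).

\bibitem{PL} O. Penrose and J. L. Lebowitz, On the exponential decay of correlation functions, \emph{Comm. Math. Phys.} 39 (1974).

\bibitem{R} V. Rivasseau, Constructive matrix theory, \emph{J. High Energy Phys.} 09 (2007).

\bibitem{Y} D. A. Yarotsky, Perturbations of ground states in weakly interacting quantum spin systems, \emph{J. Math. Phys.} 45 (2004).

\bibitem{YL} C. Yin and A. Lucas, Low-density parity-check codes as stable phases of quantum matter, \emph{PRX Quantum} 6 (2025).

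\end{thebibliography}

\end{document}
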